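# Exact rates and limit laws for the Dang–Istas estimators of self-similar stable processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dang and Istas estimate the Hurst index $H$ and the stability index $\alpha$ of a self-similar stable process by negative power variations, and bound the error under a covariance assumption. We find the exact rate of convergence of these variations for every such process with $\alpha<2$, with no dependence assumption. The resulting rate for the estimators is never worse than theirs and can be polynomially better. We give a necessary and sufficient condition for the variations to converge at rate $n^{-1/2}$, and show that it implies joint asymptotic normality of the estimators. For every other mixing process, the error is asymptotically an explicit Poisson integral.

## 1. Setting and previous results

Let $X$ be an $H$-self-similar symmetric $\alpha$-stable (S$\alpha$S) process with stationary increments, where $0<\alpha<2$. The Gaussian case is settled in [1]. Fix a filter $a_0,\dots,a_K$ of order $\ell\ge1$, meaning that $\sum_j a_jj^i$ vanishes for $0\le i<\ell$ but not for $i=\ell$. Put
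$$Y_k=\sum_j a_jX(k+j),\qquad Y'_k=2^{-H}\sum_ja_jX(2k+2j).$$
These sequences are stationary and have the same law. We assume that $Y_0$ has scale parameter $\sigma>0$.

For $0<p<1/2$ (the exponent $-\beta$ of [1]) let
$$V_n(p)=\frac1{n-K+1}\sum_{k=0}^{n-K}\Big|\sum_ja_jX\Big(\frac{k+j}n\Big)\Big|^{-p},\qquad W_n(p)=n^{-pH}V_n(p).$$
By [1, Lemma 4.2], $W_n(p)$ has mean
$$m_p=E|Y_0|^{-p}=e_p\,\sigma^{-p}\,\Gamma(1+p/\alpha),\qquad e_p=\frac{2^{-p}\Gamma((1-p)/2)}{\sqrt\pi\,\Gamma(1+p/2)}.$$
Fix $p,p_1,p_2\in(0,1/2)$ with $p_1>p_2$, and set
$$\chi(x)=\frac1{p_1}\log\Gamma(1+p_1/x)-\frac1{p_2}\log\Gamma(1+p_2/x).$$
Then $\chi'<0$, because $\Gamma$ is strictly log-convex. For even $n$, the estimators of [1] are
$$\widehat H_n=-\frac1p\log_2\frac{V_{n/2}(p)}{V_n(p)},\qquad 
\widehat\alpha_n=\chi^{-1}\Big(\frac1{p_1}\log\frac{V_n(p_1)}{e_{p_1}}-\frac1{p_2}\log\frac{V_n(p_2)}{e_{p_2}}\Big),$$
with $\widehat\alpha_n=0$ if the argument is outside the range of $\chi$. Write $\mathcal E_n=(\widehat H_n-H,\widehat\alpha_n-\alpha)$ and
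$$v_n=\frac1n\sum_{|k|\le n}\big|\operatorname{Cov}(|Y_0|^{-p},|Y_k|^{-p})\big|.$$

**The theorem of Dang and Istas** [1, Theorem 2.1]. *If $b_n\to0$, $b_{n/2}=O(b_n)$ and $v_n=O(b_n^2)$ for the exponents used, then $\mathcal E_n=O_P(b_n)$.*

For $\alpha<2$ they prove asymptotic normality only for Lévy motion. I know of no later improvement in this generality. Sharper results are known for moving averages.

- Hsing [2], Pipiras and Taqqu [3], and Pipiras, Taqqu and Abry [4] prove central limit theorems under conditions such as $\sum|c_j|^{\alpha/2}<\infty$ on the coefficients. Surgailis [5] obtains stable limits for power-law coefficients.
- Mazur, Otryakhin and Podolskij [6] treat negative power variations of one-sided linear fractional stable motion. They obtain a normal limit for $\ell>H+1/\alpha$ and a stable limit for $\ell<H+1/\alpha$. Basse-O'Connor, Heinrich and Podolskij [7] treat more general functionals of Lévy moving averages.
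- Xiong, Xu and Yu [8] treat the critical exponent for discrete linear processes and functions in $L^1\cap L^2$.

The recent preprint [9] concerns $\ell^p$ functionals for dissipative flows with short memory. I have not had access to its text, and it may overlap with the central limit part of Theorem 2. Theorems 1 and 3 require neither dissipativity nor short memory.

## 2. Results

The estimators are scale invariant. We may therefore assume that $Y_0$ is *normalised*: its Lévy measure gives mass $u^{-\alpha}$ to $\{|y|>u\}$.

Take a spectral representation of $(Y,Y')$ with kernels $h_k,h'_k\in L^\alpha(\mu)$, scaled to have norm one [10]. The Lévy measure $\nu$ of $(Y,Y')$ is the image of $\frac\alpha2|x|^{-1-\alpha}dx\,\mu(ds)$ under
$$(x,s)\mapsto(z,z')=\big((xh_k(s))_k,(xh'_k(s))_k\big),$$
with the zero point removed. It is determined by the law of $(Y,Y')$. It is symmetric and homogeneous: $\nu(uB)=u^{-\alpha}\nu(B)$.

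We realise $(Y,Y')$ as the sum of the points of a Poisson process $\Pi$ of intensity $\nu$, each coordinate being summed by symmetric truncation. For $\phi\in L^1(\nu)$ put $I(\phi)=\sum_\Pi\phi-\int\phi\,d\nu$.

Define the tail dependence coefficients and their sum by
$$\theta_k=\nu(|z_0|>1,|z_k|>1)=\int\min(|h_0|,|h_k|)^\alpha d\mu,\qquad\Theta=\sum_{k\in\mathbb Z}\theta_k .$$
For moving averages with nonnegative kernels, divergence of this sum appears in [11] as a sufficient condition for long-range dependence.

Let $N_n(z)=\#\{1\le k\le n:|z_k|>1\}$. Let $\lambda_n$ be the unique positive solution of the first equation below, and define $r_n$ by the second:
$$\lambda_n^2=\int N_n\min(N_n,\lambda_n)\,d\nu,\qquad r_n=\frac{\lambda_n}n. \tag{1}$$

**Theorem 1 (exact rate).** *There are $c,C>0$, depending only on $\alpha$ and $p$, such that the following hold for every $X$.*

*(a) For $n\ge2K$,*
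$$E|W_n(p)-m_p|\le Cr_n,\qquad P\big(|W_n(p)-m_p|\ge cr_n\big)\ge c.$$
*Hence, for any positive sequence $b_n$, $W_n(p)-m_p=O_P(b_n)$ if and only if $r_n=O(b_n)$.*

*(b) If $r_n\to0$, then $\mathcal E_n=O_P(r_n)$.*

*(c) $cv_n\le r_n\le C\sqrt{v_n}$.*

*(d) Suppose $r_n=O(n^{-\varepsilon})$ for some $\varepsilon>0$. Then $\widehat H_n-H$ is not $o_P(r_n)$. Moreover, for each $\delta>0$, $\widehat H_n-H=O_P(n^{-\delta})$ if and only if $r_n=O(n^{-\delta})$.*

Parts (b) and (c) contain the theorem of Dang and Istas.

**Theorem 2 (short memory).** *The following are equivalent:*

1. *$\Theta<\infty$;*
2. *the Dang–Istas assumption holds with $b_n=n^{-1/2}$;*
3. *$\sqrt n\,(W_n(p)-m_p)$ is tight.*

*When they hold, $\sqrt n\,(W_n(p)-m_p)$ is asymptotically normal, and $\sqrt n\,\mathcal E_n\Rightarrow\mathcal N(0,\Sigma)$ with $\Sigma_{11}>0$ and $\Sigma_{22}>0$. The matrix $\Sigma$ is given in (11).*

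For the case $\Theta=\infty$, define
$$\phi_p(y)=\frac1{\Gamma(1+p/\alpha)}\int_0^\infty\big(1-\cos(uy/\sigma)\big)e^{-u^\alpha}u^{p-1}du,$$
$$\Lambda_n(z,z')=\Big(\frac{2\sum_{k=1}^{n/2}\phi_p(z'_k)-\sum_{k=1}^n\phi_p(z_k)}{\log2},\ \frac{\sum_{k=1}^n(\phi_{p_2}-\phi_{p_1})(z_k)}{\chi'(\alpha)}\Big).$$

**Theorem 3 (long memory).** *Suppose $\theta_k\to0$ and $\Theta=\infty$. Compute the estimators from $X(0),\dots,X(n)$, which does not change their law. Then*
$$\mathcal E_n/r_n=I(\Lambda_n)/\lambda_n+o_P(1).$$
*In particular, all limit laws of the tight sequence $\mathcal E_n/r_n$ are infinitely divisible.*

By Gross's criterion [12], the condition $\theta_k\to0$ says only that $Y$ is mixing.

**Corollary 4.**

*(a) For Takenaka's process, the central limit theorem of Theorem 2 holds for all parameters and all filters.*

*(b) For well-balanced linear fractional stable motion, with $0<H<1$ and $H\ne1/\alpha$, put $\kappa=1+\alpha(\ell-H)$. If $\kappa>2$, the same central limit theorem holds. Otherwise*
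$$\sqrt{n/\log n}\ \mathcal E_n\Rightarrow \mathbf d\,Z_2\quad(\kappa=2),\qquad n^{1-1/\kappa}\,\mathcal E_n\Rightarrow\mathbf d\,Z_\kappa\quad(\kappa<2).$$
*Here $Z_2$ is standard normal. For $\kappa<2$, $Z_\kappa$ is centred stable with Lévy measure $\kappa y^{-1-\kappa}1_{y>0}\,dy$. The vector $\mathbf d$, given in (16), has two nonzero entries.*

*(c) For Brownian indicator fractional stable motion [13], $r_n\asymp n^{-1/4}$ for every filter. Thus no filter makes $\widehat H_n-H=o_P(n^{-1/4})$.*

For comparison, the rate in [1] for (a) is $n^{-(1-\alpha H)/2}$. For (b) it is $n^{-(\kappa-1)/4}$ when $\kappa<3$. The noncritical cases of (b) are the analogues of [6], and the critical case is not covered there. When $\kappa<2$, we will see that $r_n$ is polynomially smaller than every $b_n$ admissible in [1].

The lower bounds concern these particular statistics and are not minimax bounds. For $\widehat\alpha_n$, optimality of the rate is claimed only in Theorem 2 and Corollary 4(a),(b).

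**Methods.** The proofs use conditional Gaussianity of stable vectors [10], finitely dependent approximation [2, 3], anchoring a cluster at its maximum (cf. [14]), and linearisation through $y\mapsto Ef(Y_0+y)$ [5]. The main new ingredients are Lemma 5 and Propositions 6 and 7.

## 3. Tools

### Poisson calculus

Let $\eta$ be a Poisson process of intensity $\nu$, and let $D_zF=F(\eta+\delta_z)-F(\eta)$. We use the Mecke formula and the following facts from [15, Chapters 4, 18, 20].

For $F\in L^2$, the chaos expansion gives $\operatorname{Var}F=\sum_{j\ge1}\frac1{j!}\int(ED^jF)^2d\nu^j$, with first chaos $I(EDF)$. Applying it also to $DF$ and $D^2F$ gives
$$\int(ED_zF)^2d\nu\le\operatorname{Var}F\le\int E(D_zF)^2d\nu, \tag{2}$$
$$E\big(F-EF-I(EDF)\big)^2\le\iint E(D_zD_wF)^2\,d\nu\,d\nu. \tag{3}$$
If $F,G\in L^2$ and $DF,DG\in L^2(P\otimes\nu)$, then
$$\operatorname{Cov}(F,G)=\int_0^1\!\!\int E\big[D_zF(\eta)\,D_zG(\eta^{(t)})\big]\,\nu(dz)\,dt. \tag{4}$$
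Here $\eta^{(t)}$ is a $t$-thinning of $\eta$ plus an independent Poisson process of intensity $(1-t)\nu$. It has the law of $\eta$.

### The norm of $L^1+L^2$

Let $\|\phi\|_*=\inf\{\|\phi_1\|_{L^1(\nu)}+\|\phi_2\|_{L^2(\nu)}:\phi=\phi_1+\phi_2\}$. This norm is monotone in $|\phi|$, and $E|I(\phi)|\le2\|\phi\|_*$.

For nonzero $0\le\phi\in L^1(\nu)$, the function $t\mapsto t^{-2}\int\phi\min(\phi,t)\,d\nu$ decreases continuously and strictly from $\infty$ to $0$. Let $\lambda(\phi)$ be the point where it equals $1$. This is monotone in $\phi$. For $J\ge1$ and $B=\{\phi>J\lambda(\phi)\}$, the definition gives
$$\nu(B)\le1/J,\qquad\int_B\phi\,d\nu\le\lambda(\phi),\qquad\int_{B^c}\phi^2d\nu\le J\lambda(\phi)^2. \tag{5}$$
The function $\psi=\min(\phi/\lambda(\phi),1)$ satisfies $\|\psi\|_\infty\le1$, $\|\psi\|_2\le1$ and $\int\phi\psi\,d\nu=\lambda(\phi)$. Together with (5), this shows
$$\lambda(\phi)\le\|\phi\|_*\le2\lambda(\phi). \tag{6}$$

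### A matrix estimate

Until the end of Section 4, $(Y_1,\dots,Y_n)$ is any S$\alpha$S vector with normalised marginals and Lévy measure $\nu$. Stationarity is not needed, and constants depend only on $\alpha$ and $p$. Write
$$N=N_n,\qquad\lambda=\lambda(N),\qquad\bar y=\min(|y|,1),\qquad S(z)=\sum_{k=1}^n\bar z_k^2 .$$
We have $N(z)\le S(z)=\int_0^12uN(z/u)\,du$. By homogeneity, $\|\phi(\cdot/u)\|_q=u^{-\alpha/q}\|\phi\|_q$. Since $\int_0^1u^{1-\alpha}du<\infty$, Minkowski's inequality yields
$$\lambda\le\lambda(S)\le\|S\|_*\le C\lambda. \tag{7}$$

Define $n\times n$ matrices by
$$M^{u,v}_{kl}=\nu(|z_k|>u,|z_l|>v),\qquad\rho_{kl}=\int\bar z_k\bar z_l\,d\nu=\int_0^1\!\!\int_0^1M_{kl}^{u,v}\,du\,dv.$$
Let $\|\cdot\|_{HS}$ be the Hilbert–Schmidt norm.

**Lemma 5.** *$\|M^{u,v}\|_{HS}\le2(uv)^{-\alpha/2}\lambda$. Consequently $\|\rho\|_{HS}\le C\lambda$.*

*Proof.* By transposition and homogeneity, assume $u\ge v=1$. Let $T(z)$ be the matrix with entries $1_{|z_k|>u}1_{|z_l|>1}$. Then
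$$\|T(z)\|_{HS}=\sqrt{N(z/u)N(z)}\le\phi(z):=\tfrac12\big(u^{\alpha/2}N(z/u)+u^{-\alpha/2}N(z)\big).$$
Split $N=N1_{N>\lambda}+N1_{N\le\lambda}$. By (5) and homogeneity, this splits $\phi$ into nonnegative parts with $\|\phi_1\|_1\le u^{-\alpha/2}\lambda$ and $\|\phi_2\|_2\le\lambda$.

Put $T_i=T\phi_i/\phi$, with $0/0=0$. Then $\|\int T_1d\nu\|_{HS}\le u^{-\alpha/2}\lambda$. Each entry of $T_2$ is supported on a set of measure at most $u^{-\alpha}$. Applying Cauchy–Schwarz to each entry gives
$$\Big\|\int T_2\,d\nu\Big\|_{HS}^2\le u^{-\alpha}\int\|T_2\|_{HS}^2\,d\nu\le u^{-\alpha}\lambda^2.$$
This proves the first bound. The second follows by integration, since $\alpha<2$. ∎

## 4. A two-sided inequality for stable vectors

Let $\mathcal F_p$ be the class of functions
$$f(y)=\frac1{\Gamma(p/2)}\int_0^\infty e^{-ty^2}w(t)\,t^{p/2-1}dt,\qquad0\le w\le1 .$$
Then $0\le f(y)\le|y|^{-p}$, and $w=1$ gives $f(y)=|y|^{-p}$.

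**Proposition 6.** *Let $0<p<1/2$, $f\in\mathcal F_p$ and $F=\sum_{k=1}^nf(Y_k)$.*

*(a) $E|F-EF|\le C\lambda$.*

*(b) If $f(y)=|y|^{-p}$, then $P(|F-EF|\ge c\lambda)\ge c$.*

*(c) $cM^{1,1}_{kl}\le\operatorname{Cov}(|Y_k|^{-p},|Y_l|^{-p})\le CM^{1,1}_{kl}$.*

*Proof.* **Step 1: conditioning.** Let $\eta$ be Poisson with intensity $\nu$. Mark its points with independent copies $\xi_z$ of a centred Gaussian variable $\xi$ with $E|\xi|^\alpha=1$. By symmetry and homogeneity,
$$\int\big(1-E\cos(\xi\langle t,z\rangle)\big)d\nu=\int\big(1-\cos\langle t,z\rangle\big)d\nu .$$
We may therefore take $Y=\sum_{z\in\eta}\xi_zz$.

Given $\eta$, the vector $Y$ is Gaussian with covariance $(E\xi^2)Q$, where $Q_{kl}=\sum_{z\in\eta}z_kz_l$. The variables $A_k=Q_{kk}$ satisfy $Ee^{-tA_k}=e^{-ct^{\alpha/2}}$, so they have all negative moments. Put
$$g(A)=Ef(\sqrt A\,\xi),\qquad G=E[F\mid\eta]=\sum_kg(A_k).$$
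The function $g$ is a positive mixture of functions $(1+tA)^{-1/2}$. It is thus convex and decreasing, with $g(A)\le CA^{-p/2}$ and $|g'(A)|\le g(A)/A$. Hence
$$0\le g(A)-g(A+y^2)\le C\bar y^2\big(A^{-p/2}+A^{-1-p/2}\big). \tag{8}$$

Let $B=\{S>\lambda(S)\}$. Let $\eta_0$ and $\eta_1$ be the restrictions of $\eta$ to $B^c$ and $B$. By (5), the event $\Omega_0=\{\eta_1\text{ is empty}\}$ has probability at least $e^{-1}$. It is independent of $\eta_0$.

Let $A_k^0$ and $G^0$ be computed from $\eta_0$ alone. Since $A_k^0=A_k$ on $\Omega_0$, we get $E(A_k^0)^{-t}\le e\,EA_k^{-t}$ for all $t>0$.

**Step 2: the conditional mean.** By (8), $\|D_zG^0\|_{L^2(P)}\le CS(z)$ for every $z$, where $D_z$ adds $z$ to $\eta_0$. So (2), (5) and (7) give $\operatorname{Var}G^0\le C\lambda^2$.

Convexity of $g$ gives $0\le G^0-G\le\sum_{z\in\eta_1}|D_zG^0|$. Thus $E(G^0-G)\le C\int_BS\,d\nu\le C\lambda$. It follows that
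$$E(G^0-EG)^2\le C\lambda^2,\qquad E|G-EG|\le C\lambda .$$

**Step 3: the conditional variance.** An even function has only even terms in its Hermite expansion. So even functions of two jointly Gaussian centred variables with correlation $\varrho$ have covariance at most $\varrho^2$ times the product of their $L^2$ norms. Since $p<1/2$, we have $E[f(Y_k)^2\mid\eta]\le CA_k^{-p}$. Therefore
$$\operatorname{Var}(F\mid\eta)\le C\|R\|_{HS}^2,\qquad R_{kl}=Q_{kl}(A_kA_l)^{-q/2},\quad q=1+p/2.$$
Write $R=R^0+R^1$ by splitting the sum $Q_{kl}$ over $\eta_0$ and $\eta_1$. Both parts keep the full $A_k,A_l$ in the denominator.

Since $q>1$,
$$|y|(A+y^2)^{-q/2}\le\bar y\,(1+A^{-q/2}),$$
and the right side decreases in $A$. Apply this to each point in the sums, and use the Mecke formula for one and for two points. Because the $A_k$ have all negative moments, we obtain
$$E\|R^1\|_{HS}\le E\sum_{z\in\eta_1}\sum_kz_k^2A_k^{-q}\le C\int_BS\,d\nu\le C\lambda,$$
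$$E(R^0_{kl})^2\le C\int_{B^c}\bar z_k^2\bar z_l^2\,d\nu+C\rho_{kl}^2. \tag{9}$$
Sum (9) over $k,l$. By (5), (7) and Lemma 5, $E\|R^0\|_{HS}^2\le C\lambda^2$. Hence
$$E|F-G|\le C\lambda,\qquad E\big[(F-G)^21_{\Omega_0}\big]\le C\lambda^2.$$
With Step 2 this proves (a). It also shows that $U=|F-EF|1_{\Omega_0}$ satisfies $EU^2\le C\lambda^2$.

**Step 4: the lower bound.** Now $g(A)$ is a positive multiple of $A^{-p/2}$. Choose $b$ with $P(A_k\le b)\ge3/4$. Then
$$-D_zg(A_k)\ge c\,1_{|z_k|>1}1_{A_k\le b}.$$
Let $\psi=\min(N/\lambda,1)$ and $Z=\sum_\eta\psi-\int\psi\,d\nu$, so that $EZ^2\le1$. Let $T=\max(-3,\min(Z,3))$. Then
$$\psi(z)1_{|Z|\le2}\le D_zT\le\psi(z),\qquad P(|Z|\le2)\ge3/4.$$
Two events of probability at least $3/4$ intersect with probability at least $1/2$. So (4) gives
$$3E|G-EG|\ge-\operatorname{Cov}(G,T)\ge c\int N\psi\,d\nu=c\lambda .$$
By conditional Jensen, independence and $G^0\ge G$,
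$$EU\ge P(\Omega_0)\,E|G^0-EG|\ge e^{-1}E(G-EG)_+=\frac1{2e}E|G-EG|\ge c\lambda .$$
The Paley–Zygmund inequality applied to $U$ proves (b).

**Step 5: covariances.** Put $\theta=M^{1,1}_{kl}$. We have $M_{kl}^{u,v}\le\max(u,v)^{-\alpha}$ and $M_{kl}^{u,v}\le\min(u,v)^{-\alpha}\theta$. The geometric mean of these bounds is $(uv)^{-\alpha/2}\sqrt\theta$, so $\rho_{kl}^2\le C\theta$. Also
$$\int\bar z_k^2\bar z_l^2\,d\nu\le\int_0^12uM_{kl}^{u,u}\,du\le C\theta.$$
By (4), (8) and the first display of Step 4, $\operatorname{Cov}(g(A_k),g(A_l))$ lies between $c\theta$ and $C\theta$.

Given $\eta$, the variables $|Y_k|^{-p}$ and $|Y_l|^{-p}$ have proportional Hermite coefficients, all of even order. Their conditional covariance therefore lies in $[0,CR_{kl}^2]$. The computation (9) with $B$ empty gives $ER_{kl}^2\le C\theta$. This proves (c). ∎

## 5. Proof of Theorem 1

Since $N_n$ is integer valued with integral $n$, equation (1) gives $\sqrt n\le\lambda_n\le n$. The sequence $\lambda_n$ is nondecreasing. By (6) and stationarity, $\lambda_{2n}\le2\|N_n\|_*\le4\lambda_n$. Thus $r_{n'}\asymp r_n$ for $n/2\le n'\le n$.

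**(a)** By self-similarity, $W_n(p)$ has the law of an average of $n-K+1$ consecutive variables $|Y_k|^{-p}$. Apply Proposition 6(a),(b).

**(b)** Put $L_n(p)=-p^{-1}\log(W_n(p)/m_p)$. By (a),
$$L_n(p)=\frac{m_p-W_n(p)}{pm_p}+O_P(r_n^2).$$
The definitions give
$$\widehat H_n-H=\frac{L_{n/2}(p)-L_n(p)}{\log2},\qquad\chi(\widehat\alpha_n)-\chi(\alpha)=L_n(p_2)-L_n(p_1),$$
the second with probability tending to one. Since $\chi'(\alpha)\ne0$, (b) follows.

We record the linear term for later use. Let $f_p(y)=(m_p-|y|^{-p})/(pm_p)$ and
$$\zeta_j=\Big(\frac{2f_p(Y'_j)-f_p(Y_{2j-1})-f_p(Y_{2j})}{\log2},\ \frac{(f_{p_2}-f_{p_1})(Y_{2j-1})+(f_{p_2}-f_{p_1})(Y_{2j})}{\chi'(\alpha)}\Big).$$
Changing a bounded number of terms in an average costs $O_P(1/n)=o_P(r_n)$. So when $r_n\to0$, the estimators computed from $X(0),\dots,X(n)$ satisfy
$$\mathcal E_n=\frac1n\sum_{j=1}^{n/2}\zeta_j+o_P(r_n). \tag{10}$$

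**(c)** Let
$$w_n=n^{-2}\int N_n^2\,d\nu=\frac1n\sum_{|k|<n}\Big(1-\frac{|k|}n\Big)\theta_k.$$
For $x,y\in[0,1]$ we have $xy\le\min(x,y)\le x$. Using this in (1) with $x=N_n/n$ and $y=r_n$ gives $w_n\le r_n\le\sqrt{w_n}$. Proposition 6(c) gives $w_n\le Cv_n$ and $v_n\le Cw_{2n}$. Since $r_{2n}\le2r_n$, (c) follows.

**(d)** Write $L_n=L_n(p)$. By (a), there are $c_1,C_1>0$ such that for all large $n$,
$$P(|L_n|\ge2c_1r_n)\ge3c_1,\qquad P(|L_n|>C_1r_n)\le c_1.$$
Put $C_2=C_1/c_1$. Given $\delta>0$, fix $m=2^k$ with $C_2m^{-\min(\varepsilon,\delta)}\le1/2$. Telescoping gives
$$L_n-L_{mn}=\log2\sum_{i=1}^k(\widehat H_{2^in}-H).$$

Suppose $\widehat H_n-H=o_P(r_n)$. For large $n$, the three events $|L_n|\ge2c_1r_n$, $|L_{mn}|\le C_1r_{mn}$ and $|L_n-L_{mn}|\le c_1r_n$ then have a common point. Hence $r_n\le C_2r_{mn}$. Since $C_2^ir_{m^in}\to0$ as $i\to\infty$, iteration gives $r_n=0$, which is impossible.

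Suppose instead $\widehat H_n-H=O_P(n^{-\delta})$. The same argument gives $r_n\le C_2r_{mn}+C_3n^{-\delta}$ for large $n$ and some $C_3$. Iteration gives $r_n\le2C_3n^{-\delta}$. The converse is (b). ∎

## 6. Proof of Theorem 2

**Equivalences.** Conditions 1 and 2 are equivalent by Proposition 6(c). By Theorem 1(a), condition 3 means that $\lambda_n^2/n$ is bounded. It therefore suffices to show that
$$\lambda_n^2/n\to\Theta\in[1,\infty].$$
We have $\lambda_n^2\le\int N_n^2\,d\nu\le n\Theta$. Conversely, fix $m$. If $\lambda_n\ge2m+1$ and $m<k\le n-m$, then $\min(N_n,\lambda_n)\ge\sum_{|j|\le m}1_{|z_{k+j}|>1}$. Integrating over $\{|z_k|>1\}$ and summing over $k$ gives $\lambda_n^2\ge(n-2m)\sum_{|j|\le m}\theta_j$. The limit follows.

**Asymptotic normality.** Assume $\Theta<\infty$. For all $k$ and $u>0$,
$$\int1_{|z_k|>u}\,\#\{l:|z_l|>u\}\,d\nu=u^{-\alpha}\Theta<\infty .$$
Hence $z_l\to0$ as $|l|\to\infty$, $\nu$-almost everywhere. The same holds for $z'$.

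Put $\mathbf z_j=(z_{2j-1},z_{2j},z'_j)$. The sequence $\mathbf Y_j=(Y_{2j-1},Y_{2j},Y'_j)$ is stationary, so $\nu$ is invariant under shifts of $j$. Let $\tau(\mathbf z)$ be the first index that maximises $|\mathbf z_j|$. It is defined almost everywhere, commutes with shifts, and is unchanged by multiplication by nonzero scalars. Define
$$\mathbf Y_j^{(m)}=\sum_{\mathbf z\in\Pi}\mathbf z_j\,1_{|\tau(\mathbf z)-j|\le m}.$$
This sequence is $2m$-dependent, and $(\mathbf Y,\mathbf Y^{(m)})$ is jointly stationary and S$\alpha$S.

As $m\to\infty$, $Y_k^{(m)}\to Y_k$ in probability. Its scale is $\sigma s_k$, where $s_k=s_k(m)$ is $2$-periodic in $k$ and increases to $1$ with $m$. Put $\delta_k=|Y_k|^{-p}-|Y_k^{(m)}|^{-p}$. Since $p<1/2$, the $\delta_k$ are bounded in $L^t$ for some $t>2$ and all large $m$. Hence $\varepsilon_m=\max_k\operatorname{Var}\delta_k\to0$.

Take $m$ so large that all $s_k\ge1/2$. Expand $\operatorname{Cov}(\delta_k,\delta_l)$ into four covariances, and normalise the stable variables in each. The coefficient in Proposition 6(c) is then at most
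$$\nu(|z_k|>\tfrac12,|z_l|>\tfrac12)=2^\alpha\theta_{k-l}.$$
Therefore, by dominated convergence,
$$\sup_n\frac1n\operatorname{Var}\sum_{k=1}^n\delta_k\le\sum_{k\in\mathbb Z}\min(C\theta_k,\varepsilon_m)\longrightarrow0\qquad(m\to\infty).$$
The same holds for $Y'$ and for the exponents $p_1,p_2$.

Thus $n^{-1/2}\sum_{j=1}^{n/2}\zeta_j$ is approximated in $L^2$, uniformly in $n$, by normalised sums of centred, stationary, $2m$-dependent, square-integrable vectors. These sums are asymptotically normal and their covariances converge. It follows that
$$\Sigma=\lim_{n\to\infty}\frac1n\operatorname{Cov}\Big(\sum_{j=1}^{n/2}\zeta_j\Big) \tag{11}$$
exists. By (10), $\sqrt n\,\mathcal E_n\Rightarrow\mathcal N(0,\Sigma)$. The same approximation proves asymptotic normality of $W_n(p)$.

**Positivity of $\Sigma_{11}$.** By Proposition 6(c), $s^2=\sum_k\operatorname{Cov}(f_p(Y_0),f_p(Y_k))$ is positive and finite. The standard deviations of $2n^{-1/2}\sum_{j=1}^{n/2}f_p(Y_j')$ and $n^{-1/2}\sum_{k=1}^nf_p(Y_k)$ tend to $\sqrt2\,s$ and $s$. Hence $\sqrt{\Sigma_{11}}\ge(\sqrt2-1)s/\log2$.

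**Positivity of $\Sigma_{22}$.** Fourier inversion gives
$$Ee^{-t(Y_0+y)^2}=(\pi t)^{-1/2}\int_0^\infty\cos(uy)\,e^{-u^2/4t}e^{-(\sigma u)^\alpha}du.$$
Integrate this against $w(t)t^{p/2-1}dt$. We obtain
$$Ef_p(Y_0+y)=\phi_p(y),\qquad 0\le Ef(Y_0)-Ef(Y_0+y)\le pm_p\phi_p(y)\le C\bar y^2\quad(f\in\mathcal F_p). \tag{12}$$
The number
$$\phi_p''(0)=\frac{\Gamma((p+2)/\alpha)}{\alpha\sigma^2\,\Gamma(1+p/\alpha)}$$
increases strictly with $p$, because $2/\alpha>1$. So for some $\varepsilon>0$, $(\phi_{p_1}-\phi_{p_2})(y)\ge cy^2$ whenever $|y|\le\varepsilon$.

Let $B_\varepsilon=\{\sup_k|z_k|\le\varepsilon\}$. By (2), (12) and stationarity,
$$\operatorname{Var}\sum_{k=1}^n(f_{p_1}-f_{p_2})(Y_k)\ge\int_{B_\varepsilon}\Big(c\sum_{k=1}^nz_k^2\Big)^2d\nu\ge c^2n\int_{B_\varepsilon}z_0^4\,d\nu .$$
The last integral is positive, because almost every $z$ is bounded and $\nu$ is homogeneous. Hence $\Sigma_{22}>0$. ∎

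## 7. Proof of Theorem 3

For a function $f$ define
$$F_f(y)=\sum_{k=1}^nf(y_k),\qquad\Phi_f(z)=EF_f(Y+z)-EF_f(Y),$$
$$\mathcal R_n(f)=F_f(Y)-EF_f(Y)-I(\Phi_f).$$

**Proposition 7.** *If $\theta_k\to0$, $\Theta=\infty$ and $f(y)=|y|^{-p}$, then $E|\mathcal R_n(f)|=o(\lambda_n)$.*

Theorem 3 follows by applying this to $Y$ and to $Y'$, and using (10) and (12). Here $r_n\to0$, since $r_n^2\le w_n\to0$. Tightness is Theorem 1(b). The limit laws are infinitely divisible because each $I(\Lambda_n)$ is.

*Proof.* Write $\lambda=\lambda_n$. By Section 6, $n=o(\lambda^2)$.

**Step 1: smoothing.** Write $|y|^{-p}=f^{\le T}(y)+f^{>T}(y)$, where the two terms are the elements of $\mathcal F_p$ with $w=1_{(0,T]}$ and $w=1_{(T,\infty)}$. Choose $\delta>0$ with $p+\delta<1/2$. Then $f^{>T}$ is $CT^{-\delta/2}$ times an element of $\mathcal F_{p+\delta}$. By Proposition 6(a), (12) and (7),
$$E|\mathcal R_n(f^{>T})|\le CT^{-\delta/2}\lambda.$$
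It therefore suffices to treat $f=f^{\le T}$ for fixed $T$. This function is even, and $f,f',f''$ are bounded.

Write $F=F_f$ and $\Delta_zF(y)=F(y+z)-F(y)$. The bounds on $f,f',f''$ give, uniformly in $y$,
$$|\Delta_z\Delta_wF(y)|\le C\sum_{k=1}^n\bar z_k\bar w_k\le C\sqrt{S(z)S(w)}. \tag{13}$$

**Step 2: a refinement of Lemma 5.** Fix $J\ge1$ and put $B=\{S>J\lambda(S)\}$. Let $\widetilde M^{u,v}$ and $\tilde\rho$ be defined like $M^{u,v}$ and $\rho$, but with $\nu$ restricted to $B^c$. We claim that
$$\|\tilde\rho\|_{HS}=o(\lambda). \tag{14}$$
For fixed $u,v\in(0,1)$,
$$\widetilde M^{u,v}_{kl}\le\min(u,v)^{-\alpha}\theta_{k-l},\qquad\sum_{k,l}\widetilde M_{kl}^{u,v}\le(uv)^{-2}\int_{B^c}S^2d\nu\le C(uv)^{-2}J\lambda^2 .$$
Separating $|k-l|\le m$ from $|k-l|>m$ gives, for each $m\ge1$,
$$\|\widetilde M^{u,v}\|_{HS}^2\le C_{u,v,J}\Big(mn+\lambda^2\sup_{|k|>m}\theta_k\Big).$$
So $\|\widetilde M^{u,v}\|_{HS}/\lambda\to0$. By Lemma 5, this ratio is at most $2(uv)^{-\alpha/2}$, which is integrable on $(0,1)^2$. Dominated convergence proves (14).

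**Step 3: four error terms.** Split $\Pi$ into $\Pi_0$ on $B^c$ and $\Pi_1$ on $B$. Let $Y^0$ be the sum of the points of $\Pi_0$. It is symmetric and independent of $\Pi_1$. Put $\Phi^0(z)=E\Delta_zF(Y^0)$. By (5), (7) and Cauchy–Schwarz,
$$\int_B\sqrt S\,d\nu\le C\sqrt{\lambda/J}.$$
In the following estimates $C$ does not depend on $J$ or $n$.

(i) By (3), (13) and (14),
$$E\big(F(Y^0)-EF(Y^0)-I(1_{B^c}\Phi^0)\big)^2\le C\|\tilde\rho\|_{HS}^2=o(\lambda^2).$$

(ii) Add the finitely many points of $\Pi_1$ one at a time. By (13),
$$\Big|F(Y)-F(Y^0)-\sum_{z\in\Pi_1}\Delta_zF(Y^0)\Big|\le C\sum_{z\ne w\in\Pi_1}\sqrt{S(z)S(w)}.$$
The right side has expectation $C(\int_B\sqrt S\,d\nu)^2\le C\lambda/J$.

(iii) By (2) and (13),
$$\operatorname{Var}\Delta_zF(Y^0)\le C\sum_{k,l}\bar z_k\bar z_l\tilde\rho_{kl}\le CS(z)\|\tilde\rho\|_{HS}.$$
Therefore
$$E\sum_{z\in\Pi_1}\big|\Delta_zF(Y^0)-\Phi^0(z)\big|\le C\|\tilde\rho\|_{HS}^{1/2}\int_B\sqrt S\,d\nu=o(\lambda).$$

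(iv) Since $f$ is even and $Y^0$ is symmetric,
$$\Phi^0(z)=\tfrac12E\big[F(Y^0+z)+F(Y^0-z)-2F(Y^0)\big].$$
The same formula with $Y$ in place of $Y^0$ gives $\Phi_f$. The bracket is bounded by $CS(z)$ in absolute value, and $P(Y\ne Y^0)\le\nu(B)\le1/J$. So $|\Phi_f-\Phi^0|\le CS/J$, and (7) gives $E|I(\Phi_f-\Phi^0)|\le C\lambda/J$.

Together, (i)–(iv) show that $F(Y)-I(\Phi_f)$ is within $C\lambda/J+o(\lambda)$ of a constant in $L^1$. Replacing that constant by the mean $EF(Y)$ at most doubles the error. Let $n\to\infty$ and then $J\to\infty$. ∎

## 8. Proof of Corollary 4

### (a) Takenaka's process

The kernel of $X(t)$ is $|1_{C_t}-1_{C_0}|$, where $C_t=\{(y,r):|y-t|\le r\}$. The control measure is $r^{\alpha H-2}dy\,dr$, with $0<\alpha H<1$.

Since $|1_{C_t}-1_{C_0}|=(1-2\cdot1_{C_0})(1_{C_t}-1_{C_0})$, the function $|h_k|$ is proportional to $|\sum_ja_j1_{C_{k+j}}|$. This vanishes unless $\{k,\dots,k+K\}$ meets both $[y-r,y+r]$ and its complement. For each $(y,r)$, that happens for at most $2K$ values of $k$. Therefore
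$$\Theta\le2K\int|h_0|^\alpha d\mu=2K,$$
and Theorem 2 applies.

### (b) Linear fractional stable motion

Here $\mu$ is Lebesgue measure, and
$$z_k=xh(k-s),\qquad z'_k=2^{-1/\alpha}xh(k-s/2),$$
where $h(t)$ is proportional to $\sum_ja_j|t+j|^{H-1/\alpha}$. By Taylor's formula, $|h(t)|\sim c_0|t|^{-\gamma}$ as $|t|\to\infty$, with $c_0>0$ and $\gamma=\kappa/\alpha>1/2$. Approximating $h$ in $L^\alpha$ by compactly supported functions shows that $\theta_k\to0$. We work in the coordinates $(x,s)$.

Let $\phi(y)$ be either $1_{|y|>1}$ or one of the functions $\phi_p(y)$. Put
$$U(x,s)=\sum_{k\in\mathbb Z}\phi(xh(k-s)),\qquad d(\phi)=\int_{\mathbb R}\phi(c_0|t|^{-\gamma})\,dt .$$
The function $U$ is $1$-periodic in $s$, bounded for bounded $x$, and $\nu$-integrable over $\{0\le s\le1\}$. Moreover,
$$|x|^{-1/\gamma}U(x,s)\to d(\phi)\quad\text{as }|x|\to\infty,\text{ uniformly in }s. \tag{15}$$
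To see this, write $U=\int\phi(xh(\lceil t\rceil-s))\,dt$ for $s\in[0,1]$ and substitute $t=|x|^{1/\gamma}v$. Dominated convergence applies along any sequence of pairs $(x,s)$ with $|x|\to\infty$, with bound $C\min(1,|v|^{-2\gamma})$.

For $\phi=1_{|y|>1}$, periodicity gives $\Theta=\int_{0\le s\le1}U^2d\nu$. By (15), this is finite exactly when $\kappa>2$. In that case Theorem 2 applies.

Now let $\kappa\le2$. Put $\pi_n=n^{1/\kappa}$ if $\kappa<2$, and $\pi_n=\sqrt{n\log n}$ if $\kappa=2$. Define
$$P_n(x,s)=|x|^{1/\gamma}1_{|x|>1}1_{0\le s\le n}.$$
Then $\nu(P_n>y)=ny^{-\kappa}$ for $y\ge1$, so (6) gives $\|P_n\|_*\asymp\pi_n$.

Since $\int\phi(xy)|x|^{-1-\alpha}dx=C|y|^\alpha$, the boundary error satisfies
$$\Big\|\sum_{k=1}^n\phi(z_k)-1_{0\le s\le n}U\Big\|_1\le C\int|h(t)|^\alpha\min(n,1+|t|)\,dt=O(n^{2-\kappa}\log n).$$
This is $o(\pi_n)$, because $2-\kappa<1/\kappa$.

Given $\varepsilon>0$, (15) provides $x_0$ such that $|1_{0\le s\le n}U-d(\phi)P_n|\le\varepsilon P_n$ on $|x|>x_0$. On $|x|\le x_0$, this difference has $L^2$ norm $O(\sqrt n)=o(\pi_n)$. Hence
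$$\Big\|\sum_{k=1}^n\phi(z_k)-d(\phi)P_n\Big\|_*=o(\pi_n).$$
Taking $\phi=1_{|y|>1}$ gives $\lambda_n\asymp\pi_n$. The map $(x,s)\mapsto(2^{-1/\alpha}x,s/2)$ preserves $\nu$, so likewise
$$\Big\|\sum_{k=1}^{n/2}\phi(z'_k)-2^{-1/\kappa}d(\phi)P_n\Big\|_*=o(\pi_n).$$

Theorem 3 now gives $n\mathcal E_n=\mathbf d\,I(P_n)+o_P(\pi_n)$, where
$$\mathbf d=\Big(\frac{(2^{1-1/\kappa}-1)\,d(\phi_p)}{\log2},\ \frac{d(\phi_{p_2})-d(\phi_{p_1})}{\chi'(\alpha)}\Big). \tag{16}$$
By Fubini's theorem,
$$d(\phi_p)=\frac{\Gamma(p/\alpha+1/\kappa)}{\alpha\,\Gamma(p/\alpha+1)}\int_{\mathbb R}\big(1-\cos(c_0|t|^{-\gamma}/\sigma)\big)dt.$$
Since $\kappa>1$, this is positive and strictly decreasing in $p$. So both entries of $\mathbf d$ are nonzero.

Finally,
$$\log Ee^{itI(P_n)/\pi_n}=n\pi_n^{-\kappa}\int_{1/\pi_n}^\infty(e^{ity}-1-ity)\,\kappa y^{-1-\kappa}dy.$$
For $\kappa<2$ this tends to the characteristic exponent of $Z_\kappa$. For $\kappa=2$ it equals $-t^2\log\pi_n/\log n+o(1)$, which tends to $-t^2/2$. This proves (b).

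For the comparison made in Section 2, let $\kappa<2$. For large $k$,
$$\theta_k\ge\int_k^{2k}\min(|h(t)|,|h(t+k)|)^\alpha dt\ge ck^{1-\kappa}.$$
By Proposition 6(c), every $b_n$ admissible in [1] is at least $cn^{-(\kappa-1)/2}$. The rate $r_n\asymp n^{-(\kappa-1)/\kappa}$ is polynomially smaller.

### (c) Indicator fractional stable motion

Here $\mu$ is the product of the law of a two-sided Brownian motion $(B_t)$ and Lebesgue measure $dy$. The kernel of $X(t)$ is the indicator that $y$ lies between $0$ and $B_t$, and $H=1/(2\alpha)$. Thus $|h_k|$ is proportional to $|\sum_ja_j1_{B_{k+j}>y}|$, and it takes finitely many values.

Let $J_k$ be the set where $y$ lies between $B_k$ and $B_{k+1}$. Then $\mu(J_k)=E|B_1|$ and $\{h_k\ne0\}\subset J_k\cup\dots\cup J_{k+K-1}$. For $l>k$, given $y$ and the path up to time $k+1$, the Gaussian density bound shows that $J_l$ has probability at most $C(l-k)^{-1/2}$. Summing over pairs and triples gives
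$$\int N_n^2\,d\nu\le Cn^{3/2},\qquad\int N_n^3\,d\nu\le Cn^2.$$

For a lower bound, choose $R$ such that $\{h_0\ne0,\ |B_K-y|\le R\}$ has positive measure. Starting from this set, $|B_k-y|\le1$ has conditional probability at least $ck^{-1/2}$ for large $k$. Given that event, each sign pattern of $(B_{k+j}-y)_{1\le j\le K}$ has probability bounded below, and some pattern makes $h_k\ne0$. Hence $\theta_k\ge ck^{-1/2}$.

It follows that $\int N_n^2\,d\nu\asymp n^{3/2}$ and $\Theta=\infty$, so $\lambda_n/\sqrt n\to\infty$. By (1),
$$\int N_n^2\,d\nu\ \ge\ \lambda_n^2\ \ge\ \int N_n^2\,d\nu-\lambda_n^{-1}\int N_n^3\,d\nu=\int N_n^2\,d\nu-o(n^{3/2}).$$
Thus $r_n\asymp n^{-1/4}$, and Theorem 1(d) completes the proof. ∎
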